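\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bh}{\mathbf h}
\newcommand{\cA}{\mathcal A}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\title{On the number of lattice convex chains\\ with an arbitrary endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asymptotic formula is proved for the number of lattice convex chains from the origin to $(m,n)$, uniformly in the whole range $1\le m\le n$. Near the diagonal it takes a closed form in terms of the zeros of the zeta function, and the Riemann Hypothesis holds if and only if this closed form remains valid down to $m=n^{4/5+\epsilon}$. The method also gives an asymptotic equivalent for the number of convex lattice polygons in a large square, and in the dilates of any convex polygon with rational slopes.
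\end{abstract}

A convex chain is a polygonal line issued from the origin whose sides are nonzero vectors of $\Z_+^2$ with strictly increasing slopes in $[0,+\infty]$. We write $p(m,n)$ for the number of convex chains ending at $(m,n)$. Since $p(m,n)=p(n,m)$ and $p(0,n)=1$, we always assume $1\le m\le n$.

These numbers arise in Vershik's problem of counting the convex lattice polygons in a large square. B\'ar\'any~\cite{Ba95}, Vershik~\cite{Ve} and Sinai~\cite{Si} proved that
\[
\log p(n,n)\sim 3\kappa^{1/3}n^{2/3},\qquad \kappa=\zeta(3)/\zeta(2).
\]
Bogachev and Zarbaliev~\cite{BZ} established the local limit theorem behind Sinai's method when $m/n$ has a positive limit. The zeros of $\zeta$ appeared in the work of Bodini, Duchon, Jacquot and Mutafchiev~\cite{BDJM} on digitally convex polyominoes. Bureaux and Enriquez~\cite{BE} then obtained
\begin{equation}\label{eq:BE}
p(n,n)\sim\frac{e^{-2\zeta'(-1)}}{(2\pi)^{7/6}\sqrt3\,\kappa^{1/18}n^{17/18}}
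\exp\Big[3\kappa^{1/3}n^{2/3}+I_{\rm crit}\big((\kappa/n)^{1/3}\big)\Big],
\end{equation}
where $I_{\rm crit}$ is a sum over the non-trivial zeros. They remarked, without giving a formula, that a fixed ratio $m/n$ could be treated in the same way. Analogues of \eqref{eq:BE} have since been found for Newton polygons~\cite{Ha} and for zonotopes in a hypercube~\cite{Bu,BB}.

Our first theorem removes every restriction on the endpoint and comes with an error term. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta$. Put $h(d)=\frac1d\prod_{q\mid d}(1-q)$, the product being over primes, and
\[
\Phi(a)=\sum_{d\ge1}\frac{h(d)}{d\,(e^{da}-1)},\qquad
J(a,b)=\sum_{d\ge1}\frac{h(d)}{e^{da}-1}\Big(\frac1{e^{db}-1}-\frac1{db}+\frac12\Big).
\]

\begin{theorem}\label{thm:all}
Let $a,b$ be the unique positive numbers such that
\begin{equation}\label{eq:calib}
-\frac{\Phi'(a)}{\sqrt{\Phi(a)}}=\frac m{\sqrt n},\qquad b=\sqrt{\frac{\Phi(a)}n}.
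\end{equation}
As $n\to\infty$, uniformly for $1\le m\le n$,
\begin{equation}\label{eq:all}
p(m,n)=\Big(\frac{m^{m+1/2}}{e^m\,m!}\Big)^2\,
\frac{b\,\exp\big[am+2\sqrt{n\Phi(a)}+J(a,b)\big]}
{\sqrt{(1-e^{-a})\big(2\Phi(a)\Phi''(a)-\Phi'(a)^2\big)}}\,\big(1+o(1)\big).
\end{equation}
The term $o(1)$ is also $O(n^{-\frac23(1-\Theta)+\epsilon})$ for every $\epsilon>0$. If $m=O(n^{4/5})$, then $J(a,b)=o(1)$.
\end{theorem}

The closest result concerns partitions of $(m,n)$ into arbitrary vectors rather than primitive ones. Complementing work of Wright~\cite{Wr}, Bureaux~\cite{Bx} counted them for $m=O(\sqrt n)$ and $\log n=o(m)$. The form of the calibration \eqref{eq:calib} is taken from his paper.

We next determine how far from the diagonal a closed formula like \eqref{eq:BE} survives. Let $\zeta_2(s;a,b)$ be the meromorphic continuation of the Barnes series $\sum_{i,j\ge1}(ai+bj)^{-s}$, and consider
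\begin{equation}\label{eq:integrand}
\frac{\Gamma(s)\zeta(s+1)\zeta_2(s;a,b)}{\zeta(s)}.
\end{equation}
Let $I(a,b)$ be the sum of the residues of \eqref{eq:integrand} at the non-trivial zeros of $\zeta$, grouped as in Lemma~\ref{lem:expansion}. The zeros need not be simple. Let $L(a,b)$ be the residue at $s=0$, namely
\begin{equation}\label{eq:L}
L(a,b)=2\zeta_2(0;a,b)\log2\pi-2\zeta_2'(0;a,b),\quad\text{where}\quad
\zeta_2(0;a,b)=\frac14+\frac1{12}\Big(\frac ab+\frac ba\Big).
\end{equation}
With $\alpha=(\kappa n/m^2)^{1/3}$ and $\beta=(\kappa m/n^2)^{1/3}$, define
\[
p^*(m,n)=\frac{\exp\big[3(\kappa mn)^{1/3}+I(\alpha,\beta)+L(\alpha,\beta)\big]}{2\pi\sqrt3\,(\kappa mn)^{1/3}}.
\]
Since $\zeta_2(s;\beta,\beta)=(\zeta(s-1)-\zeta(s))\beta^{-s}$, we have
\begin{equation}\label{eq:diag}
I(\beta,\beta)=I_{\rm crit}(\beta),\qquad L(\beta,\beta)=\tfrac56\log\beta-2\zeta'(-1)-\tfrac16\log2\pi,
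\end{equation}
so $p^*(n,n)$ is the right-hand side of \eqref{eq:BE}. For $m=cn$, the exponent $\frac{17}{18}$ becomes $\frac56+\frac1{18}(c+\frac1c)$.

\begin{theorem}\label{thm:range}
For every $\epsilon>0$, $p(m,n)\sim p^*(m,n)$ as $n\to\infty$, uniformly for $\epsilon n\le m\le n$. Moreover, let
\[
\theta_0=\frac{5-2\Theta}{7-4\Theta}\in\Big[\frac45,1\Big].
\]
\begin{enumerate}[(i)]
\item If $\theta_0<\theta\le1$, then $p(m,n)\sim p^*(m,n)$ uniformly for $n^\theta\le m\le n$. The relative error is $O\big(n^\epsilon\frac nm(n/m^2)^{\frac23(1-\Theta)}\big)$ for every $\epsilon>0$.
\item If $\theta<\theta_0$, the equivalence does not hold uniformly for $n^\theta\le m\le n$.
\end{enumerate}
In particular, the Riemann Hypothesis is true if and only if, for every $\theta\in(\frac45,1)$, $p(m,n)\sim p^*(m,n)$ uniformly for $n^\theta\le m\le n$.
\end{theorem}

The recent preprint~\cite{OA} announces that $\Theta\le\frac78$. No proof below depends on it. Granting it, the error in Theorem~\ref{thm:all} is $O(n^{-1/12+\epsilon})$, and $\theta_0\le\frac{13}{14}$.

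We finally return to Vershik's problem. Let $Q(K)$ be the number of convex lattice polygons contained in a convex body $K$. B\'ar\'any~\cite{Ba97} found the limit of $t^{-2/3}\log Q(tK)$. Passing from \eqref{eq:BE} to an equivalent for polygons is described as open in \cite{Bu,BB}, the difficulty being the way the chains are joined.

\begin{theorem}\label{thm:polygons}
Let $K$ be a convex polygon with non-empty interior whose sides have rational directions. There are positive numbers $y_1,\dots,y_k$, $y_{k+1}=y_1$, and constants $C_K>0$ and $\gamma_K$, given by Lemma~\ref{lem:calibK} and \eqref{eq:CK}, such that, as $t\to\infty$,
\[
Q(tK)\sim\frac{C_K}{t^{\gamma_K}}\exp\sum_{i=1}^k\Big[\frac{3\kappa\,t^{2/3}}{y_iy_{i+1}}+I\Big(\frac{y_i}{t^{1/3}},\frac{y_{i+1}}{t^{1/3}}\Big)\Big].
\]
In particular,
\[
Q([0,n]^2)\sim\frac{e^{-8\zeta'(-1)}}{32\sqrt3\,(2\pi)^{8/3}(2\kappa)^{8/9}\,n^{10/9}}
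\exp\Big[6(2\kappa)^{1/3}n^{2/3}+4I_{\rm crit}\big((2\kappa/n)^{1/3}\big)\Big].
\]
\end{theorem}

A continuous counterpart, for random points in convex position in a polygon, is due to Morin~\cite{Mo}. As he does, we sort the configurations according to a circumscribed polygon with prescribed side directions.

\section{The Boltzmann model}

\subsection{Description of the model and strategy}

We use Sinai's model, as in \cite{BE}. A convex chain amounts to a finite multiset of primitive vectors of $\Z_+^2$, whose sum is the endpoint. Thus, for $a,b>0$,
\[
Z(a,b):=\sum_{x\in\Z_+^2}p(x)e^{-ax_1-bx_2}=\prod_{v\text{ primitive}}\big(1-e^{-av_1-bv_2}\big)^{-1}.
\]
Let $X$ be the random vector with law
\begin{equation}\label{eq:link}
\PP[X=x]=p(x)\,\frac{e^{-ax_1-bx_2}}{Z(a,b)}.
\end{equation}
Its mean is $\mu=-\nabla\log Z$ and its covariance matrix $\Sigma$ is the Hessian of $\log Z$. We shall choose $(a,b)$ so that $\mu$ is close to $(m,n)$, and estimate $Z$ and $\PP[X=(m,n)]$ separately.

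Expanding the logarithm gives
\[
\log Z(a,b)=\sum_{v\in\Z_+^2\setminus\{0\}}\nu(v),\qquad \nu(v)=\frac{e^{-av_1-bv_2}}{\gcd(v_1,v_2)},
\]
and therefore
\begin{equation}\label{eq:poisson}
\EE\, e^{i\phi\cdot X}=\exp\sum_v\nu(v)\big(e^{i\phi\cdot v}-1\big).
\end{equation}
One checks on prime powers that $\sum_{d\mid k}h(d)=1/k$. Setting $\ell(a)=-\log(1-e^{-a})$ and separating the two axes, we get
\begin{equation}\label{eq:F}
\log Z(a,b)=\ell(a)+\ell(b)+F(a,b),\qquad F(a,b)=\sum_{d\ge1}\frac{h(d)}{(e^{da}-1)(e^{db}-1)}.
\end{equation}
As $\sum_dh(d)/(e^{da}-1)=\ell(a)$, this can also be written
\begin{equation}\label{eq:U}
\log Z(a,b)=\frac{\Phi(a)}b+U(a,b),\qquad U(a,b)=\ell(b)+\frac12\ell(a)+J(a,b).
\end{equation}

\subsection{A uniform local limit theorem}

The next lemma is the classical Edgeworth expansion, under hypotheses which allow an arbitrary anisotropy.

\begin{lemma}\label{lem:llt}
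Let $\nu$ be a finite measure on $\Z^d$ and let $X$ satisfy \eqref{eq:poisson}, with mean $\mu$ and covariance matrix $\Sigma$. Let $D$ be a diagonal matrix with diagonal entries at least $1$. Assume that, for a constant $C$ and a large parameter $N$,
\begin{enumerate}[(a)]
\item $\sum_v\nu(v)\exp(\frac12\|D^{-1}v\|_1)\le CN$;
\item $\sum_v\nu(v)(1-\cos\phi\cdot v)\ge C^{-1}N\min(1,|D\phi|^2)$ for all $\phi\in[-\pi,\pi]^d$;
\item $\det D\le N^C$.
\end{enumerate}
Then $\Sigma\asymp ND^2$ as quadratic forms. Put $T_j(\phi)=\sum_v\nu(v)(\phi\cdot v)^j$. For $M\ge1$, let $\Pi_M(\phi)$ be the sum of the first $M$ Taylor coefficients at $w=0$ of $\exp\sum_{j\ge3}w^{j-2}i^jT_j(\phi)/j!$. Then, uniformly for $x\in\Z^d$,
\begin{equation}\label{eq:edge}
(2\pi)^{d/2}\sqrt{\det\Sigma}\;\PP[X=x]=\EE\big[e^{-i\vartheta\cdot(x-\mu)}\Pi_M(\vartheta)\big]+O(N^{-M/2}),
\end{equation}
where $\vartheta$ is a centered Gaussian vector with covariance matrix $\Sigma^{-1}$. In particular, if $z^2=(x-\mu)\cdot\Sigma^{-1}(x-\mu)$ with $z\ge0$, the left-hand side of \eqref{eq:edge} equals
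\begin{equation}\label{eq:llt}
e^{-z^2/2}+O\big(\min(1,z)N^{-1/2}+N^{-1}\big).
\end{equation}
The implied constants depend only on $C$, $d$ and $M$.
\end{lemma}

\begin{proof}
Write $u^2=\phi\cdot\Sigma\phi=T_2(\phi)$ with $u\ge0$. By (a), $|T_j(\phi)|\le CNj!\,(2|D\phi|)^j$. Together with (b) for $\phi\to0$, this gives $u^2\asymp N|D\phi|^2$.

We apply Fourier inversion on $[-\pi,\pi]^d$. Where $u>N^{1/12}$, condition (b) bounds the modulus of \eqref{eq:poisson} by $\exp(-\delta N^{1/6})$ for some $\delta>0$. By (c), this region contributes less than any power of $1/N$ to the left-hand side of \eqref{eq:edge}. The region $u\le N^{1/12}$ lies inside the cube. There, the series $\sum_{j\ge3}w^{j-2}i^jT_j/j!$ is bounded on a disc $|w|\le\delta'\sqrt N/(1+u)^3$, whose radius exceeds $2$. Cauchy's estimates yield
\[
\EE\,e^{i\phi\cdot(X-\mu)}=e^{-u^2/2}\Big(\Pi_M(\phi)+O\big((1+u)^{3M}N^{-M/2}\big)\Big).
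\]
Integrating and restoring the Gaussian tails proves \eqref{eq:edge}. For \eqref{eq:llt}, take $M=2$. Then $\Pi_2=1-iT_3/6$, where $\EE\, T_3(\vartheta)=0$ and $\EE\, T_3(\vartheta)^2\ll1/N$, while $\EE|e^{-i\vartheta\cdot(x-\mu)}-1|^2\le\min(4,z^2)$.
\end{proof}

\begin{lemma}\label{lem:check}
Let $a>0$, $0<b\le1$, and
\[
D=\operatorname{diag}\Big(1+\frac1a,\,1+\frac1b\Big),\qquad N=\frac{e^{-a}}b\Big(1+\frac1a\Big).
\]
In the model \eqref{eq:link}, the restriction of $\nu$ to $\{v_1,v_2\ge1\}$ satisfies (a) and (b) with an absolute constant. Lemma~\ref{lem:llt} applies to $\nu$ itself when $b\to0$ with $b\ll a$ and $N\ge b^{-\delta}$ for a fixed $\delta>0$.
\end{lemma}

\begin{proof}
The sum in (a) is at most $(e^{a'}-1)^{-1}(e^{b/2}-1)^{-1}$, where $a'=a-\frac a{2(1+a)}\ge\max(\frac a2,a-\frac12)$. This is $O(N)$.

For (b), let $\psi(v)=1-\cos\phi\cdot v$, so that $\psi(v\pm v')\le2\psi(v)+2\psi(v')$. Let $B=\{1,\dots,B_1\}\times\{1,\dots,B_2\}$, where $B_2=\lceil100/b\rceil$, and $B_1=\lceil100/a\rceil$ if $a\le1$, $B_1=1$ otherwise. Let $S$ be the set of primitive points of $B$, and let $\bar\psi=|B|^{-1}\sum_{v\in S}\psi(v)$. Since $\nu\gg N/|B|$ on $S$, it suffices to show that $\bar\psi\gg\min(1,|D\phi|^2)$.

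At most $|B|\sum_{q\text{ prime}}q^{-2}<0.46|B|$ points of $B$ are not primitive. Let $w=(0,j)$ with $1\le j\le1/b$, or $w=(j,0)$ with $1\le j\le1/a$. Then $|B\cup(B+w)|\le1.01|B|$, hence $|S\cap(S+w)|\ge0.07|B|$. Summing $\psi(w)\le2\psi(v)+2\psi(v-w)$ over this intersection gives $\psi(w)\ll\bar\psi$. Now, for $r\ge1$ and $0<|t|\le\pi$, the integer $j=\lfloor\min(r,\pi/|t|)\rfloor$ satisfies $1-\cos jt\gg\min(1,r^2t^2)$. So $\bar\psi\gg\min(1,\phi_2^2/b^2)$, and if $a\le1$ also $\bar\psi\gg\min(1,\phi_1^2/a^2)$. If $a>1$, we average $\psi(1,0)\le2\psi(1,j)+2\psi(0,j)$ over $1\le j\le1/b$ and get $\bar\psi\gg\phi_1^2$. This proves (b).

In the last assertion, the axes add at most $\ell(a/2)+\ell(b/2)\ll\log(1/b)\ll N$ to the sum in (a), and $\det D\ll b^{-2}$.
\end{proof}

\subsection{Integral representation of the partition function}

We need a form of the Mellin representation of \cite{BE} which stays regular as $b/a\to0$. Let $g(t)=t/(e^t-1)$ and, for $c\ge0$ and $\Re s>2$,
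\[
\Psi(a,c)=\frac1a\sum_{d\ge1}\frac{h(d)}{d^2}\,g(da)g(cda),\qquad
G(s,c)=\int_0^\infty g(t)g(ct)\,t^{s-3}\,dt.
\]
Then $F(a,b)=\Psi(a,b/a)/b$ and $\Phi(a)=\Psi(a,0)$. The continuation of $G$ and its decay on vertical lines are given in the Appendix. We have $|h|\le1$ and $\sum_dh(d)d^{-s}=\zeta(s+1)/\zeta(s)$. Hence Mellin inversion and Fubini's theorem give
\begin{equation}\label{eq:mellin}
\Psi(a,c)=\frac1{2i\pi}\int_{3-i\infty}^{3+i\infty}\frac{\zeta(s+1)}{\zeta(s)}\,G(s,c)\,a^{1-s}\,ds.
\end{equation}

\section{Analysis of the partition function}

In this section the ratio $c=b/a$ lies in $[0,C]$, for an arbitrary fixed $C$. Define
\[
R(a,c)=\Psi(a,c)-\frac\kappa a,\qquad
\eta(a)=\max_{i+j\le4}\ \max_{0\le c\le C}\big|(a\partial_a)^i\partial_c^jR(a,c)\big|.
\]

\begin{lemma}\label{lem:eta}
The function $\eta$ is bounded. As $a\to0$, it tends to $0$ and it is $O(a^{1-\Theta-\epsilon})$ for every $\epsilon>0$.
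\end{lemma}

\begin{proof}
On $\Re s\ge1$ we have $1/\zeta(s)\ll\log(2+|s|)$ \cite[(3.11.8)]{Ti}, and the pole of $G$ at $s=1$ is cancelled by $1/\zeta$. By Lemma~\ref{lem:G}, we may move the line in \eqref{eq:mellin} to $\Re s=1$. The residue at $s=2$ is $\kappa/a$, so the new integral equals $R(a,c)$, and it can be differentiated under the integral sign. Each derivative is the Fourier transform, evaluated at $\log a$, of an element of $L^1(\RR)$ depending continuously on $c\in[0,C]$. The Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1$, which proves the first two assertions.

If $\Theta<1$, then $1/\zeta$ has polynomial growth on $\Re s\ge\Theta+\epsilon$. Indeed, for $-1\le\Re s\le2$ and large $t=|\Im s|$, one has $\log|\zeta(s)|=\sum_\rho\log|s-\rho|+O(\log t)$, the sum being over the $O(\log t)$ zeros with $|\Im(s-\rho)|\le1$ \cite[Theorems 9.2 and 9.6(B)]{Ti}. We then move the line to $\Re s=\Theta+\epsilon$.
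\end{proof}

\begin{lemma}\label{lem:J}
If $a\le1$ and $i+j\le2$, then $a^ib^j\partial_a^i\partial_b^jJ\ll\eta(a)\,b/a^2$. If $a\ge1$, then $b^j\partial_a^i\partial_b^jJ\ll be^{-a}$ for all fixed $i,j$.
\end{lemma}

\begin{proof}
Since $g(0)=1$ and $g'(0)=-\frac12$,
\[
J(a,b)=\frac{R(a,c)-R(a,0)-c\,\partial_cR(a,0)}b=\frac b{a^2}\int_0^1(1-u)\,(\partial_c^2R)(a,uc)\,du.
\]
On functions of $(a,c)$, the operators $a\partial_a$ and $b\partial_b$ act as $a\partial_a-c\partial_c$ and $c\partial_c$. This gives the first bound. For the second, differentiate the series defining $J$ term by term. The function $f(t)=\frac1{e^t-1}-\frac1t+\frac12$ satisfies $t^jf^{(j)}(t)\ll t$ on $(0,\infty)$, so the result is $O(b\sum_dd^{i+1}e^{-da})$.
\end{proof}

By a theorem of Valiron \cite[Theorem 9.7]{Ti}, there are heights $t_k\in(k,k+1)$ such that $1/\zeta(s)$ is bounded by a fixed power of $k$ when $|\Im s|=t_k$ and $-1\le\Re s\le2$. We use them as in \cite{BE}.

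\begin{lemma}\label{lem:expansion}
The sum of the residues of \eqref{eq:integrand} at the non-trivial zeros $\rho$ with $|\Im\rho|<t_k$ has a limit $I(a,b)$ as $k\to\infty$. For $a\le1$ and $b\le Ca$,
\[
F(a,b)=\frac\kappa{ab}+I(a,b)+L(a,b)-\frac{a+b}4+O\Big(\frac{a^{5/2}}b\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:barnes}, the integrand of \eqref{eq:mellin} is $b$ times \eqref{eq:integrand}. Apply the residue theorem to the rectangle with vertices $3\pm it_k$ and $-\frac32\pm it_k$. The functional equation shows that $1/\zeta$ is bounded for $-\frac32\le\Re s\le-1$. By Lemma~\ref{lem:G}, the contribution of the horizontal sides tends to $0$, and the contribution of the left side to $F$ converges to a limit which is $O(a^{5/2}/b)$.

Apart from the non-trivial zeros, the poles are $2$, $0$ and $-1$. The residue of \eqref{eq:integrand} at $2$ is $\kappa/(ab)$. Near $0$ we have $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$ and $1/\zeta(s)=-2+2s\log2\pi+O(s^2)$, which gives \eqref{eq:L}. The residue at $-1$ is $-\frac{\zeta(0)}{\zeta(-1)}\frac{c(1+c)}{24}\frac{a^2}b=-\frac{a+b}4$.
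\end{proof}

\section{Proof of the theorems}

\subsection{First theorem}

The coefficient of $e^{-ka}$ in $\Phi(a)$ is $\sum_{d\mid k}h(d)/d=\frac1k\sum_{j=1}^k1/\gcd(j,k)$. It lies in $(0,1]$ and equals $1$ for $k=1$. By the Cauchy--Schwarz inequality, $\Delta:=2\Phi\Phi''-\Phi'^2$ is positive, so $-\Phi'/\sqrt\Phi$ is strictly decreasing. Using Lemma~\ref{lem:eta} near $0$, we also get
\[
\Phi(a)\asymp e^{-a}(1+1/a),\qquad-\Phi'(a)\asymp e^{-a}(1+1/a)^2\qquad(a>0).
\]
Hence \eqref{eq:calib} has a unique solution. These equations say that $(m,n)=-\nabla(\Phi(a)/b)$. With $N$ and $D$ as in Lemma~\ref{lem:check}, they give $m\asymp N(1+1/a)$ and $n\asymp N/b$. Consequently,
\begin{equation}\label{eq:sizes}
\begin{aligned}
&N\asymp(mn)^{1/3},\quad a\asymp(n/m^2)^{1/3},\quad b/a\asymp m/n&&\text{if }a\le1,\\
&N\asymp m,\quad e^{-a}\asymp m^2/n,\quad b\asymp m/n&&\text{if }a\ge1.
\end{aligned}
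\end{equation}
In both cases $b\ll a$, $1/n\ll b\ll n^{-1/3}$ and $N\gg\min(m,\sqrt n)$.

By Lemma~\ref{lem:J}, $J\ll\eta(a)(m^5/n^4)^{1/3}$ if $a\le1$, and $J\ll b$ otherwise. Thus $J\to0$ for $m\le n^{2/3}$. The same holds for $n^{2/3}\le m\ll n^{4/5}$, because then $\eta(a)\to0$.

Let $\varrho$ be the quotient of $p(m,n)$ by the main term of \eqref{eq:all}. We estimate it in three ranges.

\medskip\noindent\emph{The range $m\le2n^{2/9}$.}
Put $x=e^{-a}$ and $y=e^{-b}$. As a power series in $x$ and $y$, $Z$ lies coefficientwise between
\[
\frac1{1-y}\exp\frac x{1-y}\qquad\text{and}\qquad\frac1{1-y}\exp\frac x{(1-x)(1-y)}.
\]
Therefore
\[
\frac1{m!}\binom{n+m}m\le p(m,n)\le\sum_{k=1}^m\frac1{k!}\binom{m-1}{k-1}\binom{n+k}k.
\]
Each term of the sum is at most $m^3/n$ times the next one, so $p(m,n)=\frac{n^m}{m!^2}(1+O(m^3/n))$.

On the other hand, $\Phi^{(j)}(a)=(-1)^jx(1+O(x))$. Up to factors $1+O(m^2/n)$, the quantities $x$, $b$, $\sqrt{n\Phi}$ and $\sqrt\Delta$ are thus equal to $m^2/n$, $m/n$, $m$ and $m^2/n$. The main term of \eqref{eq:all} is then also $\frac{n^m}{m!^2}(1+O(m^3/n))$, and
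\begin{equation}\label{eq:small}
\varrho=1+O(m^3/n)=1+O(n^{-1/3}).
\end{equation}

\medskip
For $m\ge n^{2/9}$, Lemma~\ref{lem:check} allows us to use Lemma~\ref{lem:llt}. Let $H$ be the Hessian of $\Phi(a)/b$, whose determinant is $\Delta/b^4$. By \eqref{eq:link} and \eqref{eq:U},
\begin{equation}\label{eq:rho}
\varrho=\frac{(e^mm!)^2}{2\pi m^{2m+1}}\cdot\frac b{1-e^{-b}}\cdot\sqrt{\frac{\det H}{\det\Sigma}}\cdot2\pi\sqrt{\det\Sigma}\;\PP[X=(m,n)].
\end{equation}
Moreover $(m,n)-\mu=\nabla U$, and $\Sigma-H$ is the Hessian of $U$.

\medskip\noindent\emph{The range $m\ge n^{1/3}$.}
Let $w=1+\eta(a)b/a^2$ if $a\le1$, and $w=1$ otherwise. By Lemma~\ref{lem:J}, $D^{-1}\nabla U$ and $D^{-1}(\Sigma-H)D^{-1}$ are $O(w)$. By \eqref{eq:sizes},
\[
w^2/N\ll n^{-1/3}+\mathbf 1_{a\le1}\,\eta(a)^2(m/n)^3.
\]
The last term tends to $0$ uniformly, as one sees by separating $m\le n^{2/3}$ from $m\ge n^{2/3}$. By Lemma~\ref{lem:eta}, it is also
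\[
\ll n^\epsilon(n/m^2)^{\frac23(1-\Theta)}(m/n)^3\le n^{-\frac23(1-\Theta)+\epsilon}.
\]
Since $\Sigma\asymp ND^2$, we have $z^2\ll w^2/N$ and $\det H/\det\Sigma=1+O(w/N)$. Now \eqref{eq:llt}, \eqref{eq:rho} and Stirling's formula give $\varrho=1+O(n^{-1/3}+w^2/N)$. This is the required bound, because $\frac23(1-\Theta)\le\frac13$.

\medskip\noindent\emph{The range $n^{2/9}\le m\le n^{1/3}$.}
Here $e^{-a}\ll1/m$ and $b\ll1/m^2$. For $1\le i+j\le4$ we have
\[
b^j\partial_a^i\partial_b^j\frac{\Phi(a)}b=(-1)^{i+j}j!\,m+O(1),\qquad
b^j\partial_a^i\partial_b^j(U+\log b)=O(1/m).
\]
Rescale the second coordinate of $X$ by $b$. Its cumulants of orders $2$ to $4$ divided by $m$, and the entries of $(m,n)-\mu$ and $\Sigma-H$, then become absolute constants up to errors $O(1/m)$. In particular $z\ll m^{-1/2}$. Taking $M=3$ in \eqref{eq:edge} and expanding the exponential, we find
\[
2\pi\sqrt{\det\Sigma}\;\PP[X=(m,n)]=1+\EE\Big[\frac{T_4(\vartheta)}{24}-\frac12\Big(\vartheta\cdot\nabla U+\frac{T_3(\vartheta)}6\Big)^2\Big]+O(m^{-3/2}).
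\]
By homogeneity, this expectation and $\det H/\det\Sigma-1$ are both of the form $\text{constant}/m+O(m^{-2})$. With Stirling's series, \eqref{eq:rho} becomes $\varrho=1+C_0/m+O(m^{-3/2})$ for an absolute constant $C_0$. For $m=\lceil n^{2/9}\rceil$, however, \eqref{eq:small} gives $\varrho=1+O(m^{-3/2})$. Hence $C_0=0$, and $\varrho=1+O(n^{-1/3})$ in this range too. Theorem~\ref{thm:all} is proved.

\subsection{Second theorem}\label{ssec:second}

Assume $n^{3/4}\le m\le n$ and take $(a,b)=(\alpha,\beta)$. Then $\alpha\to0$, $c=m/n$, and
\[
\alpha m=\beta n=\frac\kappa{\alpha\beta}=(\kappa mn)^{1/3}\asymp N.
\]
Write $\log Z=\kappa/(ab)+E$, where $E=\ell(a)+\ell(b)+R(a,b/a)/b$. At $(\alpha,\beta)$, the function $\kappa/(ab)$ has gradient $-(m,n)$ and Hessian determinant $3\kappa^2(\alpha\beta)^{-4}$. For $1\le i+j\le2$ we have $\alpha^i\beta^j\partial_a^i\partial_b^jE\ll1+\eta(\alpha)/\beta$. Therefore $(m,n)-\mu=\nabla E$ and
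\begin{gather}
\det\Sigma=\frac{3\kappa^2}{(\alpha\beta)^4}\big(1+O(\alpha\beta+\alpha\eta(\alpha))\big),\label{eq:det}\\
z^2\asymp\alpha\beta\big(|\alpha\partial_aE|^2+|\beta\partial_bE|^2\big)\ll\alpha\beta+\eta(\alpha)^2/c.\label{eq:z}
\end{gather}
We insert \eqref{eq:llt}, \eqref{eq:det} and Lemma~\ref{lem:expansion} in \eqref{eq:link}. Since $\alpha^{5/2}/\beta=\alpha^{3/2}/c\asymp n^{3/2}/m^2$ is bounded, we obtain
\begin{equation}\label{eq:ratio}
\frac{p(m,n)}{p^*(m,n)}=e^{-z^2/2}+O\big(\alpha+\alpha^{3/2}/c\big).
\end{equation}
By \eqref{eq:z} and Lemma~\ref{lem:eta}, this is $1+o(1)$ when $c\ge\epsilon$. It is also $1+O(\alpha^{2-2\Theta-\epsilon}/c)$, which is the error term in (i). For $m\ge n^\theta$, the quantity $\alpha^{2-2\Theta}/c$ is $O(n^{1-\theta-\frac23(1-\Theta)(2\theta-1)})$, and this exponent is negative exactly when $\theta>\theta_0$. This proves the first assertion and (i).

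To prove (ii), suppose that the equivalence is uniform for $n^\theta\le m\le n$, where $\theta<\theta_0$. Increasing $\theta$ if necessary, we may assume $\frac34<\theta<\theta_0$. Take $m=\lceil n^\theta\rceil$. The error in \eqref{eq:ratio} tends to $0$, hence so does $z$, and \eqref{eq:z} gives $\beta^2\partial_bE\ll\sqrt c$. But
\[
\beta^2\partial_bE=\beta^2\ell'(\beta)+c\,\partial_cR(\alpha,c)-R(\alpha,c)=-R(\alpha,0)+O(c).
\]
It follows that
\[
R(\alpha,0)\ll\sqrt c\asymp\alpha^\delta,\qquad\text{where }\delta=\frac{3(1-\theta)}{2(2\theta-1)}.
\]
The values of $\alpha$ for consecutive $n$ have ratio $1+O(n^{-\theta})$. As $n^{-\theta}\ll\sqrt c$ and $a\partial_aR$ is bounded, the estimate $R(a,0)\ll a^\delta$ extends to all $a\le1$.

For $\Re s>2$, computing $\int_0^\infty\Phi(a)a^{s-2}da$ term by term gives
\[
\frac{\Gamma(s-1)\zeta(s-1)\zeta(s+1)}{\zeta(s)}-\frac\kappa{s-2}=\int_0^1R(a,0)\,a^{s-2}\,da+\int_1^\infty\Phi(a)\,a^{s-2}\,da.
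\]
The right-hand side is holomorphic for $\Re s>1-\delta$, and the numerator on the left has no zero in $0<\Re s<1$. Hence $\Theta\le1-\delta$. This inequality is equivalent to $\theta\ge\theta_0$, a contradiction. Finally, $\theta_0$ is a strictly increasing function of $\Theta$, equal to $\frac45$ at $\Theta=\frac12$. This gives the last assertion of Theorem~\ref{thm:range}.

\subsection{Third theorem}

We count points and segments as polygons, a segment having two sides. This changes $Q(tK)$ by $O(t^4)$ only. Up to lattice translations, a convex lattice polygon is described by the lattice length $\omega(v)$ of its side with primitive outer normal $v$. The functions $\omega$ which occur are the finitely supported $\Z_+$-valued functions on the primitive vectors of $\Z^2$ such that $\sum\omega(v)v=0$.

Choose primitive vectors $u_1,\dots,u_k$, indexed modulo $k$ and going once counterclockwise around the origin, which include the outer normals of $K$ and satisfy $\det(u_i,u_{i+1})=1$. For instance, take all primitive vectors of a large square centered at $0$. Then $u_{i-1}+u_{i+1}=r_iu_i$ with $r_i\in\Z$. Define a symmetric matrix $A$ by
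\[
(Ax)_i=x_{i-1}+x_{i+1}-r_ix_i.
\]
Its kernel consists of the vectors $(u_i\cdot w)_i$ with $w\in\RR^2$, and $\sum_i(Ax)_iu_i=0$ for every $x$. For a convex set $P$, put $\bh(P)=(\max_{x\in P}u_i\cdot x)_i$.

Every primitive $v$ can be written uniquely as $v_1u_i+v_2u_{i+1}$ with coprime integers $v_1\ge1$, $v_2\ge0$. Put $\iota(v)=v_1e_i+v_2e_{i+1}$, where $(e_i)$ is the standard basis of $\Z^k$. For any finitely supported $\Z_+$-valued $\omega$, put $X(\omega)=\sum\omega(v)\iota(v)$. Let $q(x)$ be the number of $\omega$ with $X(\omega)=x$. The following lemma accounts exactly for the way the chains are joined.

\begin{lemma}\label{lem:glue}
For every $x\in\Z^k$, the number of convex lattice polygons $P$ with $\bh(P)=x$ is $q(Ax)$.
\end{lemma}

\begin{proof}
Let $P$ correspond to $\omega$, with $\bh(P)=x$. Let $w_i$ be the intersection of its supporting lines with normals $u_i$ and $u_{i+1}$. The sides of $P$ are the vectors $\omega(v)v^\perp$, where $\perp$ is the rotation by $\pi/2$. Replace the sides with normals strictly between $u_i$ and $u_{i+1}$ by their total component along $u_i^\perp$, followed by their total component along $u_{i+1}^\perp$. The new path turns at $w_i$, so $w_i-w_{i-1}=X_i(\omega)u_i^\perp$. Taking the inner product with $u_{i+1}=r_iu_i-u_{i-1}$ gives $X(\omega)=Ax$.

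Conversely, if $X(\omega)=Ax$, then $\sum\omega(v)v=\sum_i(Ax)_iu_i=0$. So $\omega$ comes from a lattice polygon $P$, and $\bh(P)-x$ is an integer vector of $\ker A$. As $(u_1,u_2)$ is a basis of $\Z^2$, exactly one lattice translate $P'$ of $P$ has $\bh(P')=x$.
\end{proof}

We next calibrate the model. Let $\bh=\bh(K)$ and $V(y)=\kappa\sum_i1/(y_iy_{i+1})$. Inequalities between vectors are coordinatewise.

\begin{lemma}\label{lem:calibK}
The function $V(y)+\bh\cdot Ay$ has a unique minimizer $y$ on $\{y>0,\ Ay\ge0\}$. Put $\lambda=Ay$ and $\cA=\{i:\lambda_i>0\}$. Then $A$ is injective on the vectors which vanish on $\cA$, and one such vector $\sigma\ge0$ satisfies $-\nabla V(y)=A(\bh-\sigma)$. Moreover $\lambda\cdot\bh=2V(y)$.
\end{lemma}

\begin{proof}
The domain contains $\bh([-1,1]^2)$, by Lemma~\ref{lem:glue}. The function is unchanged when $K$ is translated, so to prove existence we may assume $\bh>0$. On a sublevel set $Ay$ is then bounded, so $y$ is within bounded distance of some $(u_i\cdot w)_i$. Since $y>0$, the vector $w$ is bounded, and hence so is $y$. The bound on $V$ then keeps each $y_i$ away from $0$. Thus a minimizer exists. It is unique because the Hessian of $V$ is positive definite.

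The constraints $Ay\ge0$ are linear, so the Karush--Kuhn--Tucker conditions provide $\sigma$. The inner product of $-\nabla V(y)=A(\bh-\sigma)$ with $y$ gives $2V(y)=\lambda\cdot\bh$.

For injectivity, we must show that the $u_i$ with $i\in\cA$ span $\RR^2$. The set $\cA$ is not empty, since $\ker A$ contains no positive vector. If these vectors were collinear, the relation $\sum\lambda_iu_i=0$ would force $\cA=\{i,j\}$ with $u_j=-u_i$. Choose $w$ with $y_l=u_l\cdot w$ for $l=i,i+1$. As $\lambda_l=0$ for $i<l<j$, this equality propagates up to $l=j$. Then $y_j=-y_i$, which is impossible.
\end{proof}

For $\mathbf b\in(0,\infty)^k$, let $W(\mathbf b)=\sum_xq(x)e^{-\mathbf b\cdot x}$ and $\PP_{\mathbf b}[X=x]=q(x)e^{-\mathbf b\cdot x}/W(\mathbf b)$. As in \eqref{eq:F},
\[
\log W(\mathbf b)=\sum_i\big(\ell(b_i)+F(b_i,b_{i+1})\big).
\]
Take $\tau=t^{-1/3}$ and $\mathbf b=\tau y$. A lattice polygon $P$ lies in $tK$ if and only if $\bh(P)=\lfloor t\bh\rfloor-s$ with $s\in\Z_+^k$. By Lemma~\ref{lem:glue},
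\begin{equation}\label{eq:Q}
Q(tK)=W(\mathbf b)\,e^{\tau\lambda\cdot\lfloor t\bh\rfloor}\sum_{s\in\Z_+^k}e^{-\tau\lambda\cdot s}\,\PP_{\mathbf b}\big[X=A(\lfloor t\bh\rfloor-s)\big].
\end{equation}

The vector $X$ satisfies \eqref{eq:poisson}, with a measure $\nu$ carried by the axes and the $k$ quadrants spanned by $e_i,e_{i+1}$. Applying Lemma~\ref{lem:check} to each quadrant shows that Lemma~\ref{lem:llt} holds with $N=\tau^{-2}$ and $D=\operatorname{diag}(1+1/b_i)$. Let $\Sigma_0$ be the Hessian of $V$ at $y$. Lemmas~\ref{lem:eta} and~\ref{lem:calibK} give
\[
\mu=tA(\bh-\sigma)+o(\tau^{-2}),\qquad\Sigma=\tau^{-4}(\Sigma_0+o(1)).
\]
Lemma~\ref{lem:llt} also applies to $\mathbf b'=\mathbf b-\tau^2\mathbf e$ for any unit vector $\mathbf e$, and Taylor's formula gives $\log W(\mathbf b')=\log W(\mathbf b)+\tau^2\mathbf e\cdot\mu+O(1)$. Choosing $\mathbf e$ in the direction of $x-\mu$, we get
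\begin{equation}\label{eq:dom}
\PP_{\mathbf b}[X=x]=\frac{W(\mathbf b')}{W(\mathbf b)}\,e^{-\tau^2\mathbf e\cdot x}\,\PP_{\mathbf b'}[X=x]\ll\tau^{2k}e^{-\tau^2|x-\mu|}.
\end{equation}

In \eqref{eq:Q}, write $s=t\sigma+\tau^{-1}\xi'+\tau^{-2}\xi$, where $\xi'$ is supported on $\cA$ and $\xi$ vanishes on $\cA$. For $x=A(\lfloor t\bh\rfloor-s)$ we have $\tau^2(x-\mu)=-A\xi-\tau A\xi'+o(1)$, uniformly in $s$. By \eqref{eq:llt}, the summand divided by $\tau^{2k}$ converges, locally uniformly in $(\xi',\xi)$, to $e^{-\lambda\cdot\xi'}f(A\xi)$, where $f$ is the centered Gaussian density on $\RR^k$ with covariance matrix $\Sigma_0$. By \eqref{eq:dom} and the injectivity in Lemma~\ref{lem:calibK}, it is $O(e^{-\delta(|\xi'|+|\xi|)})$ for some $\delta>0$ and all small $\tau$. The cells of the grid described by $(\xi',\xi)$ have volume $\tau^{2k-|\cA|}$. By dominated convergence, the sum in \eqref{eq:Q} is equivalent to
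\[
\frac{\tau^{|\cA|}\,\mathcal G}{\prod_{i\in\cA}\lambda_i},\qquad\mathcal G=\int f(A\xi)\prod_{i\notin\cA}d\xi_i.
\]
Here $\xi_i$ ranges over $\RR$ if $\sigma_i>0$ and over $\RR_+$ if $\sigma_i=0$. When $|\cA|=k$, we read $\mathcal G=f(0)$.

It remains to estimate the first two factors of \eqref{eq:Q}. We have $\tau\lambda\cdot\lfloor t\bh\rfloor=2V(y)t^{2/3}+o(1)$. Lemma~\ref{lem:expansion} gives
\[
\log W(\mathbf b)=V(y)t^{2/3}+\sum_i\big(I(\tau y_i,\tau y_{i+1})+L(\tau y_i,\tau y_{i+1})-\log(\tau y_i)\big)+o(1),
\]
and \eqref{eq:L} gives $L(\tau a,\tau b)=L(a,b)+2\zeta_2(0;a,b)\log\tau$. This proves the general formula, with
\begin{equation}\label{eq:CK}
\gamma_K=\frac{|\cA|}3-\frac k6+\frac1{18}\sum_{i=1}^k\Big(\frac{y_i}{y_{i+1}}+\frac{y_{i+1}}{y_i}\Big),\qquad
C_K=\frac{\mathcal G}{\prod_{i\in\cA}\lambda_i}\prod_{i=1}^k\frac{e^{L(y_i,y_{i+1})}}{y_i}.
\end{equation}

For $K=[0,1]^2$, take the four outer normals. Then $r_i=0$, $A\bh=(1,1,1,1)$, $y_i=(2\kappa)^{1/3}$ and $\lambda_i=2y_i$. The matrix $\Sigma_0$ is $\kappa y_1^{-4}$ times the circulant matrix with first row $(4,1,0,1)$, whose determinant is $192$. By \eqref{eq:diag}, $\gamma_K=\frac{10}9$ and
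\[
C_K=\frac{(2\kappa)^{10/9}e^{-8\zeta'(-1)}}{128\sqrt3\,\kappa^2(2\pi)^{8/3}}.
\]
This is the constant stated in Theorem~\ref{thm:polygons}.

\section{Comments}

\subsection{Further terms and numerical considerations}

Fix $\delta>0$. For $m\ge n^\delta$, Lemma~\ref{lem:llt} applies at the point \eqref{eq:calib} with any $M$. Together with \eqref{eq:link}, it expresses $p(m,n)$ through $\log Z$ and finitely many of its derivatives, up to a relative error smaller than any prescribed power of $1/n$.

The first correction to \eqref{eq:BE} can be read off Subsection~\ref{ssec:second}. Let $m=n$, so that $\alpha=\beta=(\kappa/n)^{1/3}$ and $z\to0$. The error in \eqref{eq:llt} and the relative error on $\Sigma$ are $o(\beta)$. By \eqref{eq:F} and Lemma~\ref{lem:expansion}, the term of order $\beta$ in $\log Z$ is $\beta/2$. By \cite[Lemma 2.2]{BE}, both coordinates of $\nabla E$ equal $\frac12I_{\rm crit}'(\beta)+O(1/\beta)$, and $I_{\rm crit}'(\beta)=o(\beta^{-2})$. Hence, unconditionally,
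\[
\log\frac{p(n,n)}{p^*(n,n)}=\frac\beta2-\frac{\beta^4I_{\rm crit}'(\beta)^2}{12\kappa}+o(\beta).
\]
For $n=100$, the exact value quoted in \cite{BE} is about $2.69\cdot10^{22}$, and the contribution of the zeros is numerically negligible. Formula \eqref{eq:BE} gives $2.38\cdot10^{22}$, and the factor $e^{\beta/2}$ raises this to $2.62\cdot10^{22}$.

\subsection{Other containers}

The proof of Theorem~\ref{thm:polygons} expresses the inclusion $P\subset tK$ by finitely many inequalities between integers. It does not cover sides of irrational slope, nor curved bodies such as the disc. We do not obtain an asymptotic equivalent of $Q(tK)$ in those cases.

\appendix
\section{Uniform continuation of the Barnes function}

Writing $\Gamma(s)(ai+bj)^{-s}$ as an Euler integral and summing over $i,j\ge1$, we get for $\Re s>2$
\begin{equation}\label{eq:barnes}
\Gamma(s)\zeta_2(s;a,b)=\int_0^\infty\frac{t^{s-1}\,dt}{(e^{at}-1)(e^{bt}-1)}=\frac{a^{1-s}}b\,G\Big(s,\frac ba\Big).
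\end{equation}
The following lemma therefore continues $\zeta_2$ to $\CC$ and gives the value at $s=0$ stated in \eqref{eq:L}.

\begin{lemma}\label{lem:G}
For $c\ge0$, the function $G(s,c)$ extends meromorphically to $s\in\CC$, with at most simple poles at $s=2,1,0,-1,\dots$, and it is smooth in $c$. The first four residues are
\[
1,\qquad-\frac{1+c}2,\qquad\frac{1+3c+c^2}{12},\qquad-\frac{c(1+c)}{24}.
\]
For all $j,l\ge0$ and $C>0$, we have $\partial_c^jG(s,c)\ll|s|^{-l}$, uniformly for $0\le c\le C$, $|\Im s|\ge1$ and $\Re s$ bounded.
\end{lemma}

\begin{proof}
All the derivatives of $g$ are $O((1+t)e^{-t})$ on $[0,\infty)$. Hence every partial derivative of $g(t)g(ct)$ in $(t,c)$ is $O(e^{-t/2})$, uniformly for $0\le c\le C$. After $l\ge1$ integrations by parts,
\[
G(s,c)=\frac{(-1)^l}{(s-2)(s-1)\cdots(s+l-3)}\int_0^\infty\partial_t^l\big(g(t)g(ct)\big)\,t^{s+l-3}\,dt.
\]
The integral is holomorphic for $\Re s>2-l$ and can be differentiated in $c$. Taking $l$ large gives the continuation and the bounds. The residue at $s=2-j$ is the coefficient of $t^j$ in $g(t)g(ct)$, and $g(t)=1-\frac t2+\frac{t^2}{12}+O(t^4)$.
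\end{proof}

\end{document}
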